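\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
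\DeclareMathOperator{\re}{Re}

\title[Deformation along orbits and $L^2$-quantization]{Deformation of almost complex structures along orbits and $L^2$-quantization of non-compact Hamiltonian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Hamiltonian action of any compact connected Lie group we construct a deformation of compatible almost complex structures along the orbits.
We prove that the $L^2$-index of the resulting Dolbeault--Dirac operator exists and satisfies [Q,R]=0 at every dominant weight, regular or not, whose symplectic quotient is compact.
The moment map need not be proper, and nothing is assumed about fixed points or the geometry at infinity.
Two further results are obtained by the same method.
For tori, the statement also holds for Fujita's deformation by the orbital Dirac-type operator.
For proper moment maps, we give a sharp growth condition under which no deformation is needed.
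\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims.
The first is to construct a deformation along orbits for Hamiltonian actions of an arbitrary compact connected Lie group $K$.
What we deform is the almost complex structure.
The second is to quantize a non-compact Hamiltonian $K$-manifold by the $L^2$-kernel of its Dolbeault--Dirac operator, and to prove [Q,R]=0 for this quantization whenever the symplectic quotient is compact.

Let $M$ be a prequantized Hamiltonian $K$-manifold with moment map $\mu$.
If $M$ is compact, the multiplicity of the irreducible representation $V_\lambda$ in the index of the Dolbeault--Dirac operator $D$ is the Riemann--Roch number $RR(M_\lambda)$ of the symplectic quotient.
This is the [Q,R]=0 theorem of Meinrenken \cite{Me} and Meinrenken--Sjamaar \cite{MS}; see also \cite{TZ,P1}.
If $M$ is not compact, the $L^2$-kernel of $D$ may have infinite multiplicities, or finite but wrong ones (Example~\ref{ex:cylinder}).
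The two closest earlier results in the non-compact case are as follows.

\begin{itemize}
\item The solution of the Vergne conjecture by Ma--Zhang \cite{MZ} and Paradan \cite{P2}, extended to spin$^c$ manifolds in \cite{HS}:
\begin{enumerate}
\item It covers all $K$ and all $\lambda$, and it requires $\mu$ to be proper.
\item The quantization is assembled from transversal indices of compact pieces. When the critical set of $|\mu|^2$ is compact, it is the $L^2$-index of Braverman's deformation of $D$ \cite{Br}.
\end{enumerate}
\item Fujita's deformation of $D$ by an orbital Dirac-type operator $D_K$ \cite{F}, which grew out of \cite{FFY}:
\begin{enumerate}
\item It is defined for tori. It has an $L^2$-index when the critical set of each $|\mu-\lambda|^2$ is compact and three uniformity conditions hold \cite[Theorem~2.5]{F}.
\item For circle actions in which every lattice point has a compact preimage, [Q,R]=0 is proved at regular values, with the quantization defined by local indices near these preimages. An extension to higher rank is indicated in a remark.
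\end{enumerate}
\end{itemize}

It is noted in the appendix of \cite{F} that no good non-abelian example of a deformation along orbits was known.
Our main result applies to every $K$, and its only hypothesis is the one under which $RR(M_\lambda)$ is defined.

\medskip\noindent
{\bf Theorem~1. (Theorem~\ref{thm:main})}
{\it Every prequantized Hamiltonian $K$-manifold $M$ has a complete invariant compatible almost complex structure with the following property.
For every dominant weight $\lambda$ such that $\mu^{-1}(\lambda)$ is compact, the Dolbeault--Dirac operator is Fredholm on the $\lambda$-isotypic component of the space of $L^2$-sections, and the multiplicity of $V_\lambda$ in its index is $RR(M_\lambda)$.}
\medskip

The structure is given by an explicit formula (Definition~\ref{dfn:Jt}) in terms of any complete structure $J_0$ and any sufficiently large function $t$ with a certain gradient bound.
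We call such functions admissible (Definition~\ref{dfn:adm}).
To our knowledge Theorem~1 is new even for proper $\mu$.
In that case it realizes the quantization of \cite{MZ,P2} as the $L^2$-index of one Dirac operator without a potential term.

For tori one may instead keep the almost complex structure and use Fujita's operator.
In the Hamiltonian setting, the next result removes the technical assumptions of \cite[Theorem~1]{F}.
It also extends \cite[Theorem~3(1)]{F} to all ranks and to singular values, with a global index in place of the local ones.

\medskip\noindent
{\bf Theorem~2. (Theorem~\ref{thm:torus})}
{\it Let $K$ be a torus and fix any complete invariant compatible almost complex structure.
If $t$ is a large enough admissible function and $\mu^{-1}(\lambda)$ is compact, then $D+tD_K$ has compact resolvent on the $\lambda$-isotypic component, and its index there is $RR(M_\lambda)$.}
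\medskip

The third result tells when no deformation is needed.

\medskip\noindent
{\bf Theorem~3. (Theorem~\ref{thm:proper} and Corollary~\ref{cor:kahler})}
{\it Suppose that $\mu$ is proper.
Then the conclusion of Theorem~1 holds for every invariant compatible almost complex structure with bounded Nijenhuis tensor and $|d\mu|=o(|\mu|)$ at infinity.
If $M$ has an invariant K\"ahler structure, then it has one satisfying these conditions.}
\medskip

Example~\ref{ex:cylinder} shows that $o(|\mu|)$ cannot be replaced by $O(|\mu|)$.

The main work is the estimate in Theorem~\ref{thm:vanish}, which localizes the index to $K\cdot\mu^{-1}(\lambda)$.
The value of the index is then read off from the theorem for compact orbifolds \cite{MS}, which we do not reprove.
Several ideas are borrowed.
Our deformation is a symplectic analogue of Cheeger's \cite{Ch}.
It is modelled on the imaginary time flow of $|\mu|^2$, studied in \cite{LW} for K\"ahler manifolds with torus action and in \cite{BHKMN} for $T^*K$.
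For Lagrangian fibrations, concentration at Bohr--Sommerfeld fibers under a degeneration of almost complex structures is studied in \cite{HY,Yo}.
Lemma~\ref{lem:nakano} is a variant of the Bochner formula of Tian--Zhang \cite{TZ}, derived from Nakano's identity; compare \cite{Te} for the K\"ahler case.
Admissible functions are adapted from \cite{Br}.

The plan is the following.
Section~\ref{sec:def} constructs the deformation and bounds its Nijenhuis tensor.
Section~\ref{sec:vanish} proves the main estimate, using symplectic cross-sections and Kostant's theorem on Lie algebra cohomology.
The three theorems are proved in Section~\ref{sec:quant}, and Section~\ref{sec:comments} lists what remains open.
Appendix~\ref{sec:app} contains two general analytic lemmas, which do not depend on the other sections.

\subsection{Notations}

We fix an invariant inner product $\la\cdot,\cdot\ra$ on the Lie algebra $\fk$ of $K$, extend it complex bilinearly, and identify $\fk^*=\fk$.
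Let $\{\xi_j\}$ be an orthonormal basis of $\fk$.
Let $\ft$ be a Cartan subalgebra, $\ft_+$ a closed Weyl chamber and $\Delta$ the set of simple roots.
Weights and roots are real, so $\xi\in\ft$ acts on a vector of weight $\lambda$ by $i\la\lambda,\xi\ra$.
For $p\in\fk$ let $p_+$ be the point of $\ft_+$ conjugate to $p$.
The map $p\mapsto p_+$ is $1$-Lipschitz.

A {\it prequantized Hamiltonian $K$-manifold} is a symplectic $K$-manifold $(M,\omega)$ without boundary, with an equivariant Hermitian line bundle $L$ and an invariant unitary connection $\nabla$ of curvature $-i\omega$.
Put $\xi^M_x=\frac{d}{ds}|_{s=0}\exp(-s\xi)x$.
The moment map is defined by $\cL_\xi-\nabla_{\xi^M}=i\mu_\xi$, and we write $\mu_j=\mu_{\xi_j}$.
Then
\begin{equation}\label{eq:conv}
\omega(v,\xi^M)=d\mu_\xi(v),\qquad d\mu(\xi^M)=[\mu,\xi],\qquad [\xi^M,\eta^M]=[\xi,\eta]^M .
\end{equation}

For a dominant weight $\lambda$ put $Z_\lambda=\mu_+^{-1}(\lambda)=K\cdot\mu^{-1}(\lambda)$ and $M_\lambda=Z_\lambda/K$.
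If $Z_\lambda$ is compact, $RR(M_\lambda)$ is the Riemann--Roch number of $M_\lambda$ with coefficients in its prequantum bundle, as in \cite[Definitions~2.3 and 2.10]{MS}.
At singular values it is defined by partial desingularization, and it is $0$ if $Z_\lambda=\emptyset$.
It depends only on the data in a neighborhood of $Z_\lambda$.

All almost complex structures $J$ are assumed to be $K$-invariant and $\omega$-compatible.
We call $J$ {\it complete} if the metric $\omega(\cdot,J\cdot)$ is complete.
To give $J$ is to give an invariant Lagrangian subbundle $P=T^{0,1}M$ of $TM\otimes\C$ on which $|Z|^2=i\omega(Z,\bar Z)$ is positive definite.
We regard the Nijenhuis tensor as the trilinear form $N(Z_1,Z_2,Z_3)=\omega([Z_1,Z_2],Z_3)$ on $P$, and $|N|$ is its supremum on unit vectors.
On $L$-valued forms the covariant exterior derivative is $d=\db+\partial+\bar\nu+\nu$, where $\bar\nu$ and $\nu$ are bundle maps of bidegree $(-1,2)$ and $(2,-1)$ and of size $O(|N|)$.
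The Dolbeault--Dirac operator is $D=\sqrt2(\db+\db^*)$, and the Clifford multiplication is $c(v)=\sqrt2\,((v^\flat)^{0,1}\wedge{}-\iota_v)$.

Let $\cA_\lambda$ be the space of compactly supported $K$-invariant $(0,\bullet)$-forms with values in $L\otimes V_\lambda^*$, and $\cH_\lambda$ its $L^2$-completion.
The $\lambda$-isotypic component of the space of $L^2$-sections is $\cH_\lambda\otimes V_\lambda$.
We write $\ind_\lambda$ for the $\mathbb Z/2$-graded index on $\cH_\lambda$.
Inequalities proved for $\cA_\lambda$ extend by approximation to compactly supported invariant Lipschitz forms, and we use this without comment.
We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $K$, $\dim M$ and $\lambda$.

\section{Deformation of almost complex structures along orbits}\label{sec:def}

\subsection{Construction of $J_t$}

Fix once and for all a smooth function $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on $[1,\infty)$.
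For $t>0$ and $y\in\R$ put
\[
\tau^\circ_t(y)=\tanh(ty),\qquad \tau_t(y)=\tanh(ty)+\psi(ty^2)\bigl(\sgn y-\tanh(ty)\bigr),
\]
and $\sigma^\circ_t(y)=\tau^\circ_t(y)/y$, $\sigma_t(y)=\tau_t(y)/y$.
These functions are smooth in $(t,y)$, and $\tau_t(y)=\sgn y$ for $|y|\ge t^{-1/2}$.
Both pairs satisfy
\begin{equation}\label{eq:sigma}
|\tau_t(y)|\le1,\qquad 0<\sigma_t(y)^{-1}\le y\coth(ty)\le|y|+t^{-1}.
\end{equation}

Now let $J_0$ be an almost complex structure with $(0,1)$-bundle $P$, and let $t$ be a smooth positive invariant function on $M$.
At each point of $M$ the operator $b=-i\ad_\mu$ on $\fk_\C$ is Hermitian.
Put $\tau=\tau_t(b)$ and $\sigma=\sigma_t(b)$.
Then $\sigma$ is real, symmetric and positive.
The transpose and the complex conjugate of $\tau$ are both $-\tau$.

\begin{dfn}\label{dfn:Jt}
We define $P_t\subset TM\otimes\C$ as the set of vectors
\begin{equation}\label{eq:Pt}
Z'=Z+(2i\sigma\eta)^M,\qquad Z\in P,\quad\eta\in\fk_\C,\quad d\mu(Z)=(1+\tau)\eta .
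\end{equation}
We define $P_t^\circ$ in the same way from $\tau_t^\circ$ and $\sigma_t^\circ$.
\end{dfn}

\begin{lem}\label{lem:Jt}
$P_t$ is the $(0,1)$-bundle of an almost complex structure $J_t$.
Its norm $|\cdot|_t$ has the following properties.
\begin{enumerate}
\item For $Z'$ as in \eqref{eq:Pt}, $d\mu(Z')=(1-\tau)\eta$ and $|Z'|_t^2=|Z|_0^2+4\la\sigma\eta,\bar\eta\ra$.
\item $|df|_t\le|df|_0$ for every invariant function $f$. If $J_0$ is complete, so is $J_t$.
\item $|\xi^M|_t^2=|d\mu_\xi|_t^2\le2\la(|b|+t^{-1})\xi,\xi\ra$ for $\xi\in\fk$.
\item If $F$ is a $1$-Lipschitz function on $\ft_+$, then $|d(F\circ\mu_+)|_t\le\sqrt{2/t}$ almost everywhere.
\end{enumerate}
Likewise $P_t^\circ$ defines an almost complex structure $J_t^\circ$ with the same properties.
\end{lem}

\begin{proof}
By \eqref{eq:conv} we have $d\mu(\zeta^M)=ib\zeta$, which gives the first formula in (1).
For a complex tangent vector $X$ and $\zeta\in\fk_\C$ put
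\[
X'=X+\zeta^M,\qquad\theta(X',\zeta)=(1-\tau)\zeta-2i\sigma\,d\mu(X').
\]
For $Z'$ as in \eqref{eq:Pt} we get from \eqref{eq:conv}
\begin{equation}\label{eq:key}
\begin{split}
\omega(X',Z')&=\omega(X,Z)-\la\zeta,(1+\tau)\eta\ra+\la d\mu(X'),2i\sigma\eta\ra\\
&=\omega(X,Z)-\la\theta(X',\zeta),\eta\ra .
\end{split}
\end{equation}
Since $\theta(Z',2i\sigma\eta)=0$, the space $P_t$ is isotropic.
Since $\theta(\overline{Z'},-2i\sigma\bar\eta)=-4i\sigma\bar\eta$, we have $i\omega(Z',\overline{Z'})=|Z|_0^2+4\la\sigma\eta,\bar\eta\ra$.
So $(Z,\eta)\mapsto Z'$ is injective and $P_t$ is positive.
The solutions $(Z,\eta)$ of the linear equation in \eqref{eq:Pt} form a space of dimension at least $\frac12\dim M$, and isotropy forces equality.
Hence $P_t$ is a smooth invariant positive Lagrangian subbundle, and (1) holds.

For (2) note that $df(Z')=df(Z)$ and $|Z|_0\le|Z'|_t$.
An invariant metric is complete if and only if there is a proper invariant function with bounded differential.

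By (1) and \eqref{eq:sigma},
\[
|d\mu_\xi(Z')|\le2|\sigma^{1/2}\eta|\,|\sigma^{-1/2}\xi|\le|Z'|_t\,|\sigma^{-1/2}\xi| .
\]
This gives (3), because $|d\mu_\xi|_t^2=2|\db\mu_\xi|_t^2$.

If $F$ is a smooth invariant function on $\fk$, its gradient at $\mu$ lies in $\ker b$, so (3) gives $|d(F\circ\mu)|_t\le\sqrt{2/t}\,|\mathrm{grad}\,F|$.
We obtain (4) by smoothing $p\mapsto F(p_+)$ with radial mollifiers.
\end{proof}

\begin{Rem}\label{rem:DK}
If $K$ is a torus, then $\tau=0$, $\sigma=t$ and $Z'=Z+2it\,(d\mu(Z))^M$.
Fujita's orbital Dirac-type operator \cite[Definition~2.1]{F} is
\[
D_K=\sum_jc(\xi_j^M)(\cL_{\xi_j}-i\mu_j).
\]
If we identify $P$ with $P_t$ by $Z\mapsto Z'$, then on sections of $L$ the operator $\sqrt2\,\db$ of $J_t$ becomes the operator $D+2tD_K$ of $J_0$.
In this sense $J_t$ is a non-abelian version of Fujita's deformation.
\end{Rem}

\subsection{The Nijenhuis tensor}

Let $N_t$ be the Nijenhuis tensor of $J_t$.
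It is essential for us that $N_t$ stays bounded when $t$ tends to infinity through constants.

\begin{prop}\label{prop:N}
\begin{enumerate}
\item If $t$ is constant and $J_0$ is integrable, then $J_t^\circ$ is integrable.
\item If $t\ge\max(1,|\mu|)$, then $|N_t|_t\lesssim1+|N_0|_0+|dt|_0/t$.
\end{enumerate}
\end{prop}

\begin{proof}
Take local sections $Z_k'=Z_k+\zeta_k^M$ of $P_t$ for $k=1,2,3$, where $\zeta_k=2i\sigma\eta_k$.
Put $v_k=d\mu(Z_k')=(1-\tau)\eta_k$.
Brackets with the fields $\xi_j^M$ preserve the sections of $P$.
Hence $[Z_1',Z_2']=X+\zeta^M$ with
\[
X\equiv[Z_1,Z_2]\bmod P,\qquad\zeta=Z_1'\zeta_2-Z_2'\zeta_1+[\zeta_1,\zeta_2].
\]
By \eqref{eq:key},
\begin{equation}\label{eq:NN}
N_t(Z_1',Z_2',Z_3')=N_0(Z_1,Z_2,Z_3)-\la\theta([Z_1',Z_2'],\zeta),\eta_3\ra .
\end{equation}
Regard $\sigma$ and $\tau$ as functions of $(t,p)\in\R_{>0}\times\fk$, evaluated at $p=\mu$.
Denote their $t$-derivatives by a dot and their $p$-derivatives in the direction $v$ by $\partial_v$.
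We differentiate the equations $(1-\tau)\zeta_k=2i\sigma v_k$ and use $\dot\tau\sigma=\dot\sigma\tau$.
The result is
\begin{align*}
\theta([Z_1',Z_2'],\zeta)&=2i\dot\sigma\bigl(dt(Z_1)\eta_2-dt(Z_2)\eta_1\bigr)+\Theta,\\
\Theta&=(1-\tau)[\zeta_1,\zeta_2]+(\partial_{v_1}\tau)\zeta_2-(\partial_{v_2}\tau)\zeta_1+2i(\partial_{v_1}\sigma)v_2-2i(\partial_{v_2}\sigma)v_1 .
\end{align*}

We claim that for the pair $(\tau^\circ,\sigma^\circ)$ the expression $\Theta$ vanishes for all $\eta_1,\eta_2\in\fk_\C$.
For fixed $t$ consider the $\fk_\C$-valued one-form on $\fk$
\[
\beta=2i\sigma^\circ(1-\tau^\circ)^{-1}dp=i\,\frac{e^{2tb}-1}{b}\,dp .
\]
By the formula for the differential of $\exp$, it is the pull-back of the left Maurer--Cartan form of $K_\C$ under $p\mapsto\exp(2itp)$.
We have $\beta(v_k)=\zeta_k$, and differentiating $(1-\tau^\circ)\beta=2i\sigma^\circ dp$ gives
\[
\Theta=(1-\tau^\circ)\bigl(d\beta(v_1,v_2)+[\beta(v_1),\beta(v_2)]\bigr)=0 .
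\]
This proves the claim and (1).

Let now $t\ge1$.
The functions $\tau_t^\circ$, $\sigma_t^\circ$ and their $y$-derivatives are $O(t^2)$.
The differences $\tau_t-\tau_t^\circ$ and $\sigma_t-\sigma_t^\circ$ are supported where $t|y|\ge\sqrt{t/2}$.
So they and their $y$-derivatives are $O(t^{-n})$ for every $n$, uniformly in $y$.
The same bounds hold for the corresponding functions of $b$ and their $p$-derivatives, because a Lipschitz function on $\R$ acts on Hermitian matrices with the same Lipschitz constant for the Hilbert--Schmidt norm.
The claim therefore implies $|\Theta|\lesssim t^{-2}|\eta_1||\eta_2|$.
By \eqref{eq:sigma} and $|\mu|\le t$ we have $|\eta_k|\lesssim t^{1/2}|Z_k'|_t$.
Hence $|\la\Theta,\eta_3\ra|\lesssim\prod_k|Z_k'|_t$.

Finally $|\dot\sigma_t|\lesssim\sigma_t/t$.
Indeed $\dot\tau_t^\circ/\tau_t^\circ=2y/\sinh(2ty)\le1/t$, and where $\tau_t\ne\tau_t^\circ$ we have $|\dot\tau_t|\lesssim1/t$ and $|\tau_t|\ge\tanh(1/\sqrt2)$.
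Thus $|\la\dot\sigma\eta_k,\eta_3\ra|\lesssim t^{-1}|Z_k'|_t|Z_3'|_t$.
Now (2) follows from \eqref{eq:NN} and $|Z_k|_0\le|Z_k'|_t$.
\end{proof}

\subsection{Admissible functions}

\begin{dfn}\label{dfn:adm}
A smooth invariant function $t$ on $M$ is {\it admissible} for $J_0$ if
\begin{equation}\label{eq:adm}
t\ge\max\bigl(1,|\mu|,|N_0|_0^{16}\bigr),\qquad|dt|_0\le t^{17/16},
\end{equation}
if $t$ is proper, and if $t^{1/16}|\mu_+-\lambda|^2$ is proper for every dominant weight $\lambda$ with $Z_\lambda$ compact.
\end{dfn}

\begin{lem}\label{lem:exist}
$M$ has a complete almost complex structure.
For every $J_0$ and every continuous function $t_0$ on $M$ there is an admissible function $t\ge t_0$.
\end{lem}

\begin{proof}
Take any $J$, a smooth proper invariant function $f\ge0$, and disjoint compact intervals of regular values of $f$ tending to infinity.
Over each interval stretch the direction of $\mathrm{grad}f$ by a factor depending on $f$, and shrink the direction of $J\,\mathrm{grad}f$ by the same factor.
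The metric remains invariant and compatible.
If the factors are large enough, each of these regions has width at least $1$, and the metric is complete.

For each $\lambda$ with $Z_\lambda$ compact choose a relatively compact open set $O_\lambda\supset Z_\lambda$.
The weights form a discrete set, so the function $x\mapsto\inf\{|\mu_+(x)-\lambda|:x\notin O_\lambda\}$ has a positive lower bound near each point.
Hence there is a positive continuous function $\varepsilon$ with $|\mu_+-\lambda|\ge\varepsilon$ outside $O_\lambda$ for all these $\lambda$.
All requirements except the gradient bound then follow from one inequality $t\ge t_1$, with $t_1\ge 1$ continuous.
Take a locally finite invariant partition of unity $\{\chi_k\}$ with compact supports, and put $t=(\sum_kc_k\chi_k)^{-16}$.
If the constants $c_k>0$ are small enough, then $t\ge t_1$ and $|d(t^{-1/16})|_0\le1/16$.
The last inequality is the gradient bound.
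\end{proof}

For $s\ge1$ let $F_s$ be a smooth convex function on $\R$ with $F_s(y)=s$ for $y\le s/2$ and $F_s(y)=y$ for $y\ge2s$.
If $t$ is admissible, then so is
\begin{equation}\label{eq:ts}
t_s=F_s\circ t\ge\max(t,s),
\end{equation}
and so is every convex combination of $t$ and $t_s$.
All these functions agree outside a compact set.

\section{Vanishing theorem away from $Z_\lambda$}\label{sec:vanish}

The purpose of this section is the following estimate.
It needs no compactness assumption.
All norms and operators in this section are those of $J_t$.

\begin{thm}\label{thm:vanish}
For each dominant weight $\lambda$ there are constants $T,\kappa>0$, depending only on $K$, $\dim M$ and $\lambda$, with the following property.
If $t$ satisfies \eqref{eq:adm}, then
\[
\|Du\|\ge\kappa\|u\|
\]
for all $u\in\cA_\lambda$ supported in $\{t>T,\ |\mu_+-\lambda|>t^{-1/4}\}$.
\end{thm}

The construction of $J_t$ and the proof below consist of local computations, integration by parts, and the cross-section theorem.
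The last holds for orbifolds \cite{LMTW}.
So Theorem~\ref{thm:vanish} is also valid when $M$ is an orbifold.

\subsection{Cross-sections}

Let $I\subset\Delta$.
Let $H\subset K$ be the connected subgroup of maximal rank with simple roots $I$.
Let $\fn\subset\fk_\C$ be the sum of the root spaces of the positive roots which are not roots of $H$.
Put
\[
U_I=\{\alpha(\mu_+)>t^{-1/2}\text{ for all }\alpha\in\Delta\setminus I\},\qquad Y=U_I\cap\mu^{-1}(\Ad_H\ft_+).
\]
By the symplectic cross-section theorem (see \cite{LMTW}), $Y$ is an $H$-invariant symplectic submanifold, $U_I=K\times_HY$, and $TY$ is the symplectic complement of $(\fh^\perp)^M$.

Along $Y$ the eigenvalues of $b$ on $\bar\fn$ are smaller than $-t^{-1/2}$, so $\tau=-1$ on $\bar\fn$.
This is the reason for modifying $\tanh$.
Taking $Z=0$ and $\eta\in\bar\fn$ in \eqref{eq:Pt}, we see that $\bar\fn^M\subset P_t$.
Hence $J_t$ preserves $(\fh^\perp)^M$ and $TY$, and we have an orthogonal decomposition
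\[
P_t|_Y=\bar\fn^M\oplus T^{0,1}Y,\qquad|\zeta^M|^2=-\la b\zeta,\bar\zeta\ra\quad(\zeta\in\bar\fn).
\]

Let $\cC=\wedge^\bullet\bar\fn^*\otimes V_\lambda^*$ be the Lie algebra cochain complex of $\bar\fn$.
We denote its differential by $d_\cC$ and the action of $\fh$ on it by $\pi_\cC$.
Restriction to $Y$ identifies the invariant $(0,\bullet)$-forms on $U_I$ with values in $L\otimes V_\lambda^*$ with
\[
\bigl(\Omega^{0,\bullet}(Y,L)\otimes\cC\bigr)^H .
\]
The Hermitian metric on $\cC$ at $y\in Y$ depends only on $\mu(y)\in\fh$, and it does so smoothly.
The integral of an invariant function over $U_I$ is its integral over $Y$ against a constant multiple of $\det(b|_\fn)$ times the Liouville measure.
We use this measure on $Y$.
As in the appendix we put $e(u)=(|\db u|^2+|\db^*u|^2+|\partial u|^2)^{1/2}$.

\begin{lem}\label{lem:cross}
\begin{enumerate}
\item We have $\db=\db_Y+d_\cC$, with the usual sign rule, and $|\partial_Yu|\le|\partial u|$.
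\item Let $\sum_jQ_j\otimes h_j\in\mathrm{End}(\cC)\otimes\fh$ be $H$-invariant, where each $Q_j$ preserves degrees and commutes with $d_\cC$.
Let $u\in\cA_\lambda$, and let $G$ be a real invariant locally Lipschitz function such that $Gu$ is supported in $U_I$.
Then
\begin{multline*}
\Bigl|\int_YG\sum_j\bigl(Q_j(\pi_\cC(h_j)+i\mu_{h_j})u,u\bigr)\Bigr|\\
\lesssim\int_Y\sum_j|Q_j|\,|h_j^M|\bigl(|G|\,e(u)+|dG|\,|u|\bigr)|u| .
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
Pull invariant forms back by the action map $K\times Y\to U_I$ and restrict them to the involutive distribution $\bar\fn\oplus(TY\otimes\C)$.
Here $\bar\fn$ consists of left invariant vector fields.
This operation commutes with $d$.
The pull-back of $L$ is $K\times L|_Y$.
Its connection form in the direction $\zeta\in\bar\fn$ is a multiple of $\mu_\zeta|_Y$, which is $0$.
So $d$ becomes $d_Y+d_\cC$.
Comparing bidegrees, $\db u$ restricts to $(\db_Y+d_\cC)u$ and $\partial u$ restricts to $\partial_Yu$.
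This proves (1).

Let $\iota_j$ be the contraction with $h_j^M$ on $Y$, and $\iota_j'$ the contraction with its $(1,0)$-part.
Since $u$ is $H$-invariant, the $(0,\bullet)$-part of Cartan's formula reads
\[
\db_Y\iota_ju+\iota_j\db_Yu+\iota_j'\partial_Yu=(\cL_{h_j}-i\mu_{h_j})u=-(\pi_\cC(h_j)+i\mu_{h_j})u .
\]
The operator $\iota_Q=\sum_jQ_j\iota_j$ preserves $H$-invariant forms and anti-commutes with $d_\cC$.
Hence
\[
\db\iota_Qu+\iota_Q\db u+\sum_jQ_j\iota_j'\partial_Yu=-\sum_jQ_j(\pi_\cC(h_j)+i\mu_{h_j})u .
\]
Take the inner product with $Gu$, and move $\db$ to the other side in the first term.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanish}}

Put
\[
w=t^{1/16},\qquad r=t^{-1/4}=w^{-4},\qquad\|u\|_D=\|Du\|+\|u\| .
\]
All forms below are supported in $\{t>T\}$, and we enlarge $T$ finitely many times.
By \eqref{eq:adm}, Lemma~\ref{lem:Jt}(2) and Proposition~\ref{prop:N}, we have $|dt|/t\le w$, $|d(w^{-1})|\le1$ and $|N_t|\lesssim w$.
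Lemma~\ref{lem:nakano} with $\phi=0$, applied to $w^{-1}u$, gives
\begin{equation}\label{eq:energy}
\|w^{-1}e(u)\|\lesssim\|u\|_D .
\end{equation}

\medskip\noindent
{\bf Step 1.} {\it There is a finite set $S\subset\ft_+$, depending only on $K$ and $\lambda$, such that}
\begin{equation}\label{eq:step1}
\int_{\{\dist(\mu_+,S)>r/4\}}w^3|u|^2\lesssim\|u\|_D^2 .
\end{equation}

Let $\{\varpi_\alpha\}_{\alpha\in\Delta}$ be the basis of $\ft\cap[\fk,\fk]$ dual to $\Delta$.
Let $\Xi$ consist of these vectors and of a basis of the center of $\fk$.
For $\xi=\varpi_\alpha$ we use the cross-section with $I=\Delta\setminus\{\alpha\}$, and for central $\xi$ the one with $I=\Delta$.
In both cases $\xi$ is central in $\fh$.
So on $Y$ we have $\mu_\xi=\la\mu_+,\xi\ra$, and $|\xi^M|\lesssim w^{-8}$ by Lemma~\ref{lem:Jt}(3).
Moreover $\pi_\cC(\xi)$ is skew-Hermitian for the metric on $\cC$ at every point of $Y$.
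Let $\{-ik\}_{k\in\Sigma_\xi}$ be its eigenvalues and $\Pi_k$ the corresponding orthogonal projections.

Let $\ell(y)=\max(-1,\min(1,y))$, and let $\varepsilon>0$ be a small constant to be fixed below.
For $k\in\Sigma_\xi$ put
\[
G=w^7\,\ell\Bigl(\frac{\la\mu_+,\xi\ra-k}{\varepsilon r}\Bigr)\,\max\Bigl(0,\ell\Bigl(\frac{\alpha(\mu_+)}{\varepsilon r}-1\Bigr)\Bigr).
\]
Here and below, the factors and conditions involving $\alpha$ are omitted for central $\xi$.
For large $T$ the form $Gu$ is supported in $U_I$.
By Lemma~\ref{lem:Jt}(4),
\[
|dG|\lesssim w^7\bigl(|dt|/t+t^{-1/2}/r\bigr)\lesssim w^8 .
\]
Lemma~\ref{lem:cross}(2) for $\Pi_k\otimes\xi$ and \eqref{eq:energy} give
\[
\int_YG\,(\mu_\xi-k)\,|\Pi_ku|^2\lesssim\int_Y\bigl(w^{-1}e(u)+|u|\bigr)|u|\lesssim\|u\|_D^2 .
\]
The function $G\,(\mu_\xi-k)$ is non-negative.
It is at least $\varepsilon w^3$ at the points of $Y$ lying in
\[
B_\xi=\{\dist(\la\mu_+,\xi\ra,\Sigma_\xi)\ge\varepsilon r,\ \ \alpha(\mu_+)\ge2\varepsilon r\}.
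\]
Summing over $k$ we get $\int_{B_\xi}w^3|u|^2\lesssim\|u\|_D^2$.

Now choose for each $\xi\in\Xi$ one linear equation for $p\in\ft$: either $\la p,\xi\ra=k$ with $k\in\Sigma_\xi$, or $\alpha(p)=0$ if $\xi=\varpi_\alpha$.
There are finitely many such systems, and each has a unique solution.
Let $S$ be the set of those solutions which lie in $\ft_+$.
At a point outside $\bigcup_\xi B_\xi$, the value $\mu_+$ solves one of the systems up to errors at most $2\varepsilon r$.
We fix $\varepsilon$, depending only on $K$, so that $\mu_+$ is then within $r/4$ of the exact solution.
For large $T$ this solution must lie in $\ft_+$.
This proves \eqref{eq:step1}.

\medskip\noindent
{\bf Step 2.} {\it Let $m\in S$ with $m\ne\lambda$. If $v\in\cA_\lambda$ is supported in $\{|\mu_+-m|<r\}$, then $\|v\|\lesssim\|Dv\|$.}

\medskip
We use the cross-section with $I=\{\alpha\in\Delta:\alpha(m)=0\}$, so that $H$ is the stabilizer of $m$.
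For large $T$ the form $v$ is supported in $U_I$.
On its support in $Y$ we have $|\mu-m|<r$.
So the metric on $\cC$ differs by $O(r)$ from the $H$-invariant metric $(\cdot,\cdot)_m$ which corresponds to $\mu=m$.
The restriction of $b$ to $\fh_\C$ is $O(r)$.
For an orthonormal basis $\{h_j\}$ of $\fh$, Lemma~\ref{lem:Jt}(3) therefore gives
\begin{equation}\label{eq:short}
|h_j^M|=|d\mu_{h_j}|\lesssim w^{-2}.
\end{equation}

Put $Q_j=\pi_\cC(h_j)+i\la m,h_j\ra$.
These operators are skew-Hermitian for $(\cdot,\cdot)_m$ and commute with $d_\cC$, and $\sum_jQ_j\otimes h_j$ is $H$-invariant.
Let $\cC_0$ be their common kernel and $\Pi$ the $(\cdot,\cdot)_m$-orthogonal projection onto it.
The operator $-\sum_jQ_j^2$ is positive definite on $\ker\Pi$, and
\[
\sum_jQ_j(\pi_\cC(h_j)+i\mu_{h_j})=\sum_jQ_j^2+O(r).
\]
Lemma~\ref{lem:cross}(2) with $G=1$, together with \eqref{eq:short} and \eqref{eq:energy}, gives
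\begin{equation}\label{eq:a}
\|(1-\Pi)v\|^2\lesssim\int_Y\bigl(w^{-2}e(v)|v|+r|v|^2\bigr)\lesssim T^{-1/16}\|v\|_D^2 .
\end{equation}

To estimate $\Pi v$ we use Kostant's theorem \cite{Ko}.
It says that the cohomology of $\cC$ is a direct sum of duals of irreducible $H$-modules whose highest weights have the form $\mathsf w(\lambda+\rho)-\rho$.
Here $\mathsf w$ lies in the Weyl group of $K$ and $\rho$ is half the sum of the positive roots.
Such a weight lies in $\ft_+$ only for $\mathsf w=1$, so it is never $m$.
Now $\cC_0$ is the direct summand of the complex $\cC$ on which $\fh$ acts by the character $-im$.
Hence $\cC_0$ is acyclic, and $d_\cC+d_\cC^*$, formed with $(\cdot,\cdot)_m$, commutes with $\Pi$ and is invertible on $\cC_0$.
Let $D_\cC=d_\cC+d_\cC^*$ be formed with the actual metric at each point of $Y$.
It differs from the previous operator by $O(r)$, so
\begin{equation}\label{eq:b}
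|\Pi v|\lesssim|D_\cC v|+r|v| .
\end{equation}

By Lemma~\ref{lem:cross}(1) we have $D/\sqrt2=D_Y+D_\cC$, where $D_Y=\db_Y+\db_Y^*$ and the adjoint is taken for the actual $L^2$-product.
Since $\db_Y$ anti-commutes with $d_\cC$,
\[
D_YD_\cC+D_\cC D_Y=A+A^*,\qquad A=\db_Yd_\cC^*+d_\cC^*\db_Y .
\]
The operator $A$ is the bundle map obtained by applying $\db_Y$ to the matrix coefficients of $d_\cC^*$.
These are fixed smooth functions of $\mu|_Y$, so $|A|\lesssim w^{-2}$ by \eqref{eq:short}.
Therefore
\begin{equation}\label{eq:c}
\|D_\cC v\|^2\lesssim\|Dv\|^2+T^{-1/8}\|v\|^2 .
\end{equation}
By \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} we have $\|v\|^2\lesssim\|Dv\|^2+T^{-1/16}\|v\|^2$.
For large $T$ this proves Step~2.

\medskip\noindent
{\bf Step 3.} Let $u$ be as in the theorem.
For $m\in S$ put
\[
\chi_m=\max\bigl(0,\min(1,3-4|\mu_+-m|/r)\bigr).
\]
For large $T$ these functions have disjoint supports in $\{t>T\}$, and $|d\chi_m|\lesssim w$.
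Both $d\chi_m$ and $1-\sum_m\chi_m$ vanish where $\dist(\mu_+,S)\le r/4$.
If $\lambda\in S$, then $\chi_\lambda u=0$.
Apply Step~2 to the other forms $\chi_mu$, and then use Step~1:
\[
\|u\|^2\lesssim\|Du\|^2+\int_{\{\dist(\mu_+,S)>r/4\}}w^2|u|^2\lesssim\|Du\|^2+T^{-1/16}\|u\|_D^2 .
\]
For large $T$ this gives $\|u\|\lesssim\|Du\|$. \qed

\section{Quantization of non-compact Hamiltonian manifolds}\label{sec:quant}

\subsection{Compact models}\label{subsec:model}

We shall compare $M$ with a compact orbifold, to which the following theorem applies component by component.

\begin{thm}[{\cite[Theorem~2.9 and Corollary~2.11]{MS}}]\label{thm:MS}
On a compact prequantized Hamiltonian $K$-orbifold $M'$, one has $\ind_\lambda D=RR(M'_\lambda)$ for every dominant weight $\lambda$.
\end{thm}

The orbifold is produced by the non-abelian symplectic cutting of Woodward \cite{Wo} and Meinrenken \cite{Me}.

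\begin{lem}\label{lem:cut}
There is a constant $\varepsilon_K\in(0,1)$ with the following property.
Let $B\subset\ft$ be the open ball of radius $R$ about $m\in\ft_+$.
Suppose that every simple root which is positive at $m$ is positive on $B$.
Let $U\subset M$ be an invariant open set which $\mu_+$ maps properly into $B$.
Then there is a compact prequantized Hamiltonian $K$-orbifold $M'$ such that the open subsets $\{|\mu_+-m|<\varepsilon_KR\}$ of $U$ and of $M'$ are isomorphic, together with all the data.
\end{lem}

\begin{proof}
Let $I=\{\alpha\in\Delta:\alpha(m)=0\}$ and let $\ft'$ be the span of $I$.
Let $\{v_\alpha\}$ be the basis of $\ft'$ dual to $I$, and put $q=\sum_\alpha v_\alpha$.
Take a rational basis $\{z_k\}$ of $(\ft')^\perp$.
Consider the compact polytope
\[
Q_1=\{p\in\ft:\ \alpha(p)\ge0,\ \la v_\alpha,p\ra\le\la v_\alpha,q\ra\ \ (\alpha\in I),\ \ \pm\la z_k,p\ra\le1\}.
\]
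The inequalities involving $v_\alpha$ and $z_k$ are strict at $0$.
If $p\in Q_1$ and $\la v_\alpha,p\ra=\la v_\alpha,q\ra$, then the $\ft'$-component of $q-p$ is a non-negative combination of the roots in $I\setminus\{\alpha\}$.
Hence $\alpha(p)\ge\alpha(q)=1$.

Scale $Q_1$ to have circumradius $R/2$ about $0$ and translate it by $m$.
We obtain a polytope $Q=\{p\in\ft_+:\la v_i,p\ra\le c_i\}\subset B$, where the $v_i$ are the vectors $v_\alpha$ and $\pm z_k$.
At each point $p$ of the $i$-th facet, $v_i$ is fixed by the stabilizer of $p$.
These properties persist under small changes of the $c_i$.
So $f_i=\la v_i,\mu_+\ra$ is smooth near the preimage in $U$ of the $i$-th facet.
Its Hamiltonian flow, on $M$ and on $L$, is the $K$-equivariant extension of the action of $\exp(\R v_i)$ on a cross-section.
These flows commute.

We require that at each point of $U\cap\mu_+^{-1}(Q)$ the differentials $df_i$ with $f_i=c_i$ be linearly independent.
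This condition on $(c_i)$ is dense by Sard's theorem and open by properness.
So we may achieve it with rational $c_i$.
After multiplying $(v_i,c_i)$ by a positive integer we have $\exp(2\pi v_i)=1$ and $c_i\in\mathbb Z$.
Then $f_i-c_i$ generates a circle action which lifts to $L$.
Let $M'$ be the simultaneous symplectic cut of $U$ along the hypersurfaces $f_i=c_i$.
Locally it is the symplectic quotient of a product with copies of $\C$ by the equations $f_i+|z_i|^2/2=c_i$, and it carries the quotient prequantum bundle \cite{Me}.
It is compact, and it agrees with $U$ where $f_i<c_i$ for all $i$.
There are finitely many $I$, so $\varepsilon_K$ can be chosen to depend only on $K$.
\end{proof}

Suppose that $Z_\lambda$ is compact, and take a relatively compact invariant open set $U'\supset Z_\lambda$.
For small $R$ the ball $B$ about $m=\lambda$ misses $\mu_+(\partial U')$.
Then Lemma~\ref{lem:cut} applies to $U=U'\cap\mu_+^{-1}(B)$.
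Given $J_0$ on $M$, we obtain the following data, which we call a {\it compact model at $\lambda$}:
\begin{itemize}
\item a compact orbifold $M'$ and a common open subset $O$ of $M$ and $M'$, namely the part of $U$ where $|\mu_+-\lambda|<\varepsilon_KR/2$; it is relatively compact and contains $\mu_+^{-1}(\lambda)$ in both spaces;
\item an almost complex structure $J_0'$ on $M'$ which equals $J_0$ on $O$, obtained by patching metrics and polar decomposition;
\item an invariant function $\chi:O\to[0,1]$ with compact support, which is a smooth function of $\mu$ and equals $1$ near $Z_\lambda$.
\end{itemize}
We extend $\chi$ by zero to $M$ and to $M'$.
We have $RR(M'_\lambda)=RR(M_\lambda)$.
If $Z_\lambda=\emptyset$ we take $M'=O=\emptyset$.

\subsection{[Q,R]=0 for non-compact Hamiltonian manifolds}

Theorem~1 follows from Lemma~\ref{lem:exist} and the next statement.

\begin{thm}\label{thm:main}
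Let $J_0$ be a complete almost complex structure, $t$ an admissible function, and $D$ the Dolbeault--Dirac operator of $J_t$.
Then $J_t$ is complete.
For every dominant weight $\lambda$ with $\mu^{-1}(\lambda)$ compact, $D$ is Fredholm on $\cH_\lambda$ and
\[
\ind_\lambda D=RR(M_\lambda).
\]
\end{thm}

\begin{proof}
Completeness is Lemma~\ref{lem:Jt}(2).
By admissibility the sets $\{t\le T\}$ and $W=\{|\mu_+-\lambda|\le t^{-1/4}\}$ are compact.
So $D$ is Fredholm on $\cH_\lambda$ by Theorem~\ref{thm:vanish} and Remark~\ref{rem:fred}.
By the same remark, the index is unchanged if we replace $t$ by the function $t_s$ of \eqref{eq:ts}.

Take a compact model at $\lambda$.
On $M'$ let $J'_s$ be the deformation of $J_0'$ by the constant function $s$.
For large $s$ the following hold.
\begin{itemize}
\item We have $t_s\ge s>T$, and the constant $s$ satisfies \eqref{eq:adm} on $M'$.
\item We have $t_s=s$ on $O$, so $J_{t_s}=J'_s$ there.
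\item In $M$, the set $\{|\mu_+-\lambda|\le t_s^{-1/4}\}$ lies in the interior of $\{\chi=1\}$.
Indeed it is contained in $W\cap\{|\mu_+-\lambda|\le s^{-1/4}\}$, and these compact sets decrease to $Z_\lambda$.
The same is true of $\{|\mu_+-\lambda|\le s^{-1/4}\}$ in $M'$.
\end{itemize}
Thus Theorem~\ref{thm:vanish} applies on both spaces to all forms $(1-\chi)u$, with a constant $\kappa$ independent of $s$.
On the other hand $|d\chi|=O(s^{-1/2})$ by Lemma~\ref{lem:Jt}(4).
For large $s$, Lemma~\ref{lem:excision} shows that the indices on $M$ and $M'$ agree.
Theorem~\ref{thm:MS} finishes the proof.
\end{proof}

\begin{cor}
If every dominant weight has a compact preimage under $\mu$, then the $L^2$-kernel of $D$ for $J_t$ has finite $K$-multiplicities, and
\[
[\ker_{L^2}D^+]-[\ker_{L^2}D^-]=\sum_\lambda RR(M_\lambda)\,[V_\lambda].
\]
\end{cor}

For proper $\mu$ the right hand side is the quantization of Ma--Zhang, by \cite[Theorem~0.2]{MZ}.
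For a toric manifold whose moment fibers are single orbits, it is the sum over the lattice points of $\mu(M)$ which appears in the Danilov-type formula of \cite{F}.

\subsection{Fujita's deformation for torus actions}

Let $K$ be a torus and $J_0$ a complete almost complex structure.
In this subsection $D$ and $D_K$ (Remark~\ref{rem:DK}) are those of $J_0$.

\begin{thm}\label{thm:torus}
There is a continuous function $t_0$ on $M$ with the following property.
For every admissible $t\ge t_0$ and every weight $\lambda$ with $\mu^{-1}(\lambda)$ compact, $D+tD_K$ has compact resolvent on $\cH_\lambda$, and
\[
\ind_\lambda(D+tD_K)=RR(M_\lambda).
\]
\end{thm}

\begin{proof}
On $\cA_\lambda$ we have $D_K=-ic((\mu-\lambda)^M)$.
The anti-commutator of $D$ and $c(\xi_j^M)$ is $-2\cL_{\xi_j}$ plus a bundle map.
So $DD_K+D_KD$ acts on $\cA_\lambda$ as a bundle map, which is a polynomial of degree at most $2$ in $\lambda$.
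Choose $t_0$ so that its norm is at most $(1+|\lambda|^2)\,t_0^{1/16}$ for all $\lambda$.

Let $t\ge t_0$ satisfy \eqref{eq:adm}, and put $w=t^{1/16}$.
In the notation of Appendix~\ref{subsec:nakano} we have $D+tD_K=D_\phi$ with $\phi=t(\mu-\lambda)$.
The associated one-form is $a=\frac t2\,d|\mu-\lambda|^2$.
Hence $da=t^{-1}dt\wedge a$ and
\[
R_\phi=t|\mu-\lambda|^2+t\sum_j(\db\mu_j\wedge)(\db\mu_j\wedge)^*+t^{-1}(\db t\wedge)(a^{0,1}\wedge)^* .
\]
The middle term is non-negative, so Lemma~\ref{lem:nakano} gives
\begin{equation}\label{eq:t1}
\int t|\mu-\lambda|^2|u|^2\lesssim\|D_\phi u\|^2+\int(w^2+w|a|)|u|^2 .
\end{equation}

To control $|a|$ we use
\[
D_\phi^2=D^2+|a|^2+t(DD_K+D_KD)+c(dt)D_K .
\]
The last two terms are $O(tw+w|a|)$.
Hence $\int|a|^2|v|^2\lesssim\|D_\phi v\|^2+\int tw|v|^2$ for $v\in\cA_\lambda$.
For $v=w^{-1}u$ this gives
\[
\int w^{-2}|a|^2|u|^2\lesssim\|D_\phi u\|^2+\int w^{15}|u|^2 .
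\]
We insert this in \eqref{eq:t1}, using $w|a|\le w^{-2}|a|^2+w^4$.
We obtain
\begin{equation}\label{eq:t2}
\int w^{15}\bigl(w|\mu-\lambda|^2-C\bigr)|u|^2\le C\|D_\phi u\|^2\qquad(u\in\cA_\lambda),
\end{equation}
where $C$ depends only on $K$, $\dim M$ and $\lambda$.
For admissible $t$ the weight on the left is bounded below and tends to infinity at infinity.
By local ellipticity and Rellich's lemma, $D_\phi$ has compact resolvent.

Replacing $t$ by $t_s$ changes the operator by a compactly supported bundle map, so the index is unchanged.
Take a compact model at $\lambda$.
For large $s$, \eqref{eq:t2} also holds on $M'$ for the constant function $s$, and the two operators agree on $O$.
As $s\to\infty$, the weight in \eqref{eq:t2} tends to infinity uniformly on the support of $1-\chi$ in both spaces.
Indeed, for each $A$ the part of this support in $M$ where $t^{1/16}|\mu-\lambda|^2\le A$ is compact and misses $Z_\lambda$.
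Since $|d\chi|$ does not depend on $s$, Lemma~\ref{lem:excision} applies for large $s$.
On $M'$ the index is $RR(M_\lambda)$ by Theorem~\ref{thm:MS}.
\end{proof}

\subsection{Proper moment maps and the K\"ahler case}

\begin{thm}\label{thm:proper}
Suppose that $\mu$ is proper.
Let $J$ be an almost complex structure such that $|N|$ is bounded and $|d\mu|/|\mu|\to0$ at infinity.
Then $J$ is complete, $D$ is Fredholm on every $\cH_\lambda$, and $\ind_\lambda D=RR(M_\lambda)$.
\end{thm}

\begin{proof}
The proper function $\log(1+|\mu|^2)$ has bounded differential, so $J$ is complete.
For a constant $s\ge0$ consider $D_{s\mu}$ as in Appendix~\ref{subsec:nakano}.
Its one-form $a=\frac s2\,d|\mu|^2$ is closed, and $R_{s\mu}\ge s|\mu|(|\mu|-|\lambda|)$.
For $u\in\cA_\lambda$ supported in $\{|\mu|>|\lambda|+1\}$, Lemma~\ref{lem:nakano} gives
\begin{equation}\label{eq:p1}
\tfrac12\|e_{s\mu}(u)\|^2+2s\|u\|^2\le\|D_{s\mu}u\|^2+C\|u\|^2,
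\end{equation}
with $C$ independent of $s$.

Next apply \eqref{eq:cartan} to $\phi=\mu/|\mu|^2$.
At infinity $|X|\to0$ and $R_\phi\to1$.
Since $d|\mu|^2(X)=0$, we may replace $\db$ and $\partial$ in \eqref{eq:cartan} by the operators $\delta$ and $\delta'$ of $s\mu$.
Pairing with $u$ we get $\|u\|\le\varepsilon(R)\|e_{s\mu}(u)\|$ for $u$ supported in $\{|\mu|>R\}$.
Here $\varepsilon(R)$ is independent of $s$ and tends to $0$ as $R\to\infty$.
In view of \eqref{eq:p1} we can fix $R>|\lambda|+1$ so that
\begin{equation}\label{eq:p2}
\|u\|\le\|D_{s\mu}u\|\quad\text{for all $s\ge0$ and all $u$ supported in $\{|\mu|>R\}$.}
\end{equation}

Take a compactly supported invariant function $\chi:M\to[0,1]$ with $\chi=1$ on $\{|\mu|\le R+1\}$ and $|d\chi|\le1/8$.
Apply Lemma~\ref{lem:excision} to two copies of $M$ and two nearby values of $s$.
It shows that $D_{s\mu}$ is Fredholm on $\cH_\lambda$ and that its index does not depend on $s$.

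Lemma~\ref{lem:cut}, with $m=0$ and a large ball, gives a compact orbifold $M'$ which agrees with $M$ on a sublevel set of $|\mu|$ containing the support of $\chi$.
Choose an almost complex structure on $M'$ which equals $J$ near this support.
On $M'$ the estimate \eqref{eq:p1} holds with another constant.
So the inequality in \eqref{eq:p2} holds on $M'$ for large $s$.
Lemma~\ref{lem:excision} and Theorem~\ref{thm:MS} now give the value of the index.
\end{proof}

\begin{cor}\label{cor:kahler}
Suppose that $\mu$ is proper and that $J_0$ is integrable, but not necessarily complete.
For every constant $t>0$, the structure $J_t^\circ$ is complete and K\"ahler, and its $L^2$-Dolbeault cohomology has finite multiplicities which satisfy
\[
\sum_q(-1)^q\dim\mathrm{Hom}_K\bigl(V_\lambda,H^{0,q}_{(2)}(M,L)\bigr)=RR(M_\lambda).
\]
\end{cor}

\begin{proof}
$J_t^\circ$ is integrable by Proposition~\ref{prop:N}(1), and $|d\mu|_t^2\lesssim|\mu|+t^{-1}$ by Lemma~\ref{lem:Jt}(3).
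So Theorem~\ref{thm:proper} applies.
Since $D$ is Fredholm on $\cH_\lambda$, the operator $\db$ has closed range there, and the cohomology is the kernel of $D$.
\end{proof}

\begin{example}[Cylinder]\label{ex:cylinder}
Let $M=\R\times S^1$ with coordinates $(\mu,\theta)$, $\omega=d\mu\wedge d\theta$ and $\nabla=d-i\mu\,d\theta$.
Let the circle act with $\cL_\xi=\partial_\theta$.
Every $M_k$ is a point, so $RR(M_k)=1$.
Take the complete K\"ahler metric $G^{-1}d\mu^2+G\,d\theta^2$ with $G=3(1+\mu^2)$.
Then $|d\mu|=\sqrt G=O(|\mu|)$.
In weight $k$ and in unitary frames,
\[
D^+=\sqrt G\Bigl(\frac d{d\mu}+\frac{\mu-k}G\Bigr)\quad\text{on }L^2(\R,d\mu).
\]
Let $\Phi$ be a primitive of $(\mu-k)/G$, so that $\Phi=\frac13\log|\mu|+O(1)$ at infinity.
The solution $e^{-\Phi}$ of $D^+u=0$ is not square integrable, while the solution $G^{-1/2}e^{\Phi}$ of $D^-v=0$ is.
So the $L^2$-index is $-1$ in every weight.
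Thus $o(|\mu|)$ cannot be replaced by $O(|\mu|)$ in Theorem~\ref{thm:proper}, and Theorem~1 does not hold for all complete structures.
\end{example}

\section{Comments and further discussions}\label{sec:comments}

\subsection{Non-abelian orbital operators}
In Theorem~\ref{thm:torus} the almost complex structure is arbitrary and the resolvent is compact.
For non-abelian $K$ we change the almost complex structure, and we obtain only the Fredholm property.
Near the points of $S\setminus\{\lambda\}$ our lower bound comes from Kostant's theorem, and it does not grow with $t$.
We do not know whether, for an arbitrary complete $J_0$, the conclusion of Theorem~\ref{thm:main} can be reached by adding to $D$ an operator which differentiates only along the orbits.

\subsection{Integrability}
If $\mu$ is not proper, we let $t$ vary on $M$, and $J_t$ need not be integrable when $J_0$ is.
We do not know under which conditions Corollary~\ref{cor:kahler} extends to this case.

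\appendix

\section{Two lemmas on Dolbeault--Dirac operators}\label{sec:app}

\subsection{An inequality of Nakano type}\label{subsec:nakano}

Let $J$ be any almost complex structure, and let $\phi=\sum_j\phi_j\xi_j:M\to\fk$ be a smooth equivariant map.
Put $X=\sum_j\phi_j\xi_j^M$ and $a=\sum_j\phi_j\,d\mu_j$.
Define
\begin{gather*}
\delta=\db+a^{0,1}\wedge,\qquad\delta'=\partial+a^{1,0}\wedge,\qquad D_\phi=\sqrt2(\delta+\delta^*),\\
e_\phi(u)^2=|\delta u|^2+|\delta^*u|^2+|\delta'u|^2 .
\end{gather*}
The vector field dual to $a$ is $-JX$, so
\begin{equation}\label{eq:adj}
(a^{0,1}\wedge)^*=i\,\iota_{X^{0,1}},\qquad(a^{1,0}\wedge)^*=-i\,\iota_{X^{1,0}},\qquad D_\phi=D-ic(X).
\end{equation}
Let $\pi$ be the representation of $\fk$ on $V_\lambda^*$; note that $|\pi(\xi)|\le|\lambda||\xi|$.
On $\cA_\lambda$, Cartan's formula reads $d\iota_{\xi^M}+\iota_{\xi^M}d=-\pi(\xi)-i\mu_\xi$.
Taking the $(0,\bullet)$-part of $(d\iota_X+\iota_Xd)u$, we get
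\begin{equation}\label{eq:cartan}
i\bigl(\db\iota_Xu+\iota_X\db u+\iota_{X^{1,0}}\partial u\bigr)=R_\phi u,
\end{equation}
where $R_\phi$ is the bundle map
\[
R_\phi=\la\phi,\mu\ra-i\pi(\phi)+\sum_j(\db\phi_j\wedge)(\db\mu_j\wedge)^* .
\]
If $\beta$ is a one-form with $\beta(X)=0$, the left hand side of \eqref{eq:cartan} is unchanged when $\db$ and $\partial$ are replaced by $\db+\beta^{0,1}\wedge$ and $\partial+\beta^{1,0}\wedge$.

\begin{lem}\label{lem:nakano}
There is a constant $C$, depending only on $\dim M$, such that for all $u\in\cA_\lambda$
\[
\tfrac12\|e_\phi(u)\|^2+2\re(R_\phi u,u)\le\|D_\phi u\|^2+C\int(1+|N|^2+|da|)\,|u|^2 .
\]
\end{lem}

\begin{proof}
Denote the integral on the right by $E$.
Let $\Lambda$ be the adjoint of $\omega\wedge$, and let brackets be graded commutators.
The identities $[\Lambda,\db]=-i\partial^*$ and $[\Lambda,\partial]=i\db^*$ hold on every almost K\"ahler manifold \cite[Proposition~3.1]{CW}.
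They remain true with coefficients in $L$, as one sees in a unitary frame whose connection form vanishes at a given point.
The $(1,1)$-part of $d^2=-i\omega\wedge$ is $[\db,\partial]=-i\omega\wedge{}-[\bar\nu,\nu]$.
So
\[
[\db,\db^*]-[\partial,\partial^*]=-i[\Lambda,[\db,\partial]]
\]
is a bundle map of size $O(1+|N|^2)$.
Since $\partial^*u=0$, we obtain
\[
\|\db u\|^2+\|\db^*u\|^2-\|\partial u\|^2=O(E).
\]
Now expand the same expression for $\delta$ and $\delta'$.
The terms quadratic in $a$ cancel, because $|a^{0,1}|=|a^{1,0}|$.
The terms linear in $a$ are given by \eqref{eq:adj} and \eqref{eq:cartan}.
Writing $A=\|\delta u\|^2+\|\delta^*u\|^2$, we get
\begin{equation}\label{eq:n1}
A=\|\delta'u\|^2+2\re(R_\phi u,u)+O(E).
\end{equation}

The $(0,2)$-part of $d^2$ is $\db^2+[\bar\nu,\partial]=0$, and $\bar\nu u=0$.
Hence
\[
\delta^2u=-\bar\nu\,\delta'u+(da)^{0,2}\wedge u .
\]
It follows that
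\[
\|D_\phi u\|^2=2A+4\re(\delta^2u,u)\ge2A-\tfrac12\|\delta'u\|^2-O(E).
\]
Substituting \eqref{eq:n1} for one of the two copies of $A$ proves the lemma.
\end{proof}

\subsection{Excision}

The next lemma is a quantitative form of the relative index theorem of Gromov--Lawson \cite{GL}.
For $k=0,1$ let $M_k$ be a prequantized Hamiltonian $K$-manifold with a complete almost complex structure, or a compact such orbifold.
Let $D_k$ be the sum of its Dolbeault--Dirac operator and an invariant odd self-adjoint bundle map.
It is essentially self-adjoint on $\cA_\lambda$ by \cite{Che}.
Suppose that $M_0$ and $M_1$ have a common invariant open subset $O$, on which the prequantum data and the almost complex structures agree.

\begin{lem}\label{lem:excision}
Let $\chi:O\to[0,1]$ be smooth, invariant and compactly supported, and let $\kappa>0$.
Suppose that
\[
\|D_k((1-\chi)u)\|\ge\kappa\|(1-\chi)u\|\quad(u\in\cA_\lambda(M_k),\ k=0,1),
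\]
and that $|d\chi|+|\chi(D_0-D_1)|\le\kappa/4$ at every point of $O$.
Then $D_0$ and $D_1$ are Fredholm on $\cH_\lambda$, and $\ind_\lambda D_0=\ind_\lambda D_1$.
\end{lem}

\begin{proof}
For $u\in\cA_\lambda(M_k)$ we have $\kappa\|u\|\le\kappa\|\chi u\|+\|D_ku\|+\frac\kappa4\|u\|$.
Hence
\[
\|D_ku\|^2+\kappa^2\|\chi u\|^2\ge\tfrac9{32}\kappa^2\|u\|^2 .
\]
On $\cH_\lambda(M_0)\oplus\cH_\lambda(M_1)$, with the grading of the second summand reversed, consider the odd self-adjoint operator
\[
\mathbb D=\begin{pmatrix}D_0&\kappa\chi\\ \kappa\chi&-D_1\end{pmatrix}.
\]
The diagonal entries of $\mathbb D^2$ are $D_k^2+\kappa^2\chi^2$.
The off-diagonal entries are $\kappa(D_0\chi-\chi D_1)$ and its adjoint, which have norm at most $\kappa^2/4$.
So $\mathbb D^2\ge\kappa^2/32$, and $\mathbb D$ is invertible.
By Rellich's lemma $D_0\oplus(-D_1)$ is a relatively compact perturbation of $\mathbb D$.
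It is therefore Fredholm of index $0$.
\end{proof}

\begin{Rem}\label{rem:fred}
On a complete manifold there are compactly supported invariant cut-off functions which equal $1$ on a given compact set and have arbitrarily small differential.
Taking $M_0=M_1$, we see that $D$ is Fredholm on $\cH_\lambda$ as soon as it is bounded below on forms supported outside a compact set.
Its index does not change along a smooth path of almost complex structures which is constant outside a compact set.
Indeed, after the bundles are identified equivariantly along the path, the operators have a common domain by elliptic regularity, and they form a norm-continuous family of Fredholm operators on it.
\end{Rem}

\end{document}
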